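\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbf E}
\newcommand{\pr}{\mathbf P}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\G}{\mathcal G}
\newcommand{\Zp}{\mathbb Z_+}
\newcommand{\eps}{\varepsilon}
\newcommand{\nw}[1]{\|#1\|_w}
\newcommand{\ninf}[1]{\|#1\|_\infty}

\begin{document}

\title{Cut-off for the supermarket model\\ from every initial state}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the supermarket model, each arriving customer joins the shortest of $d$
queues, sampled at random from $n$. Unless it is initially very congested, the
system is known to reach equilibrium in a time of order $\log n$. We prove that
the convergence in total variation exhibits cut-off, uniformly over all initial
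states. From the empty state, it occurs at time $(2\gamma)^{-1}\log n+O(1)$,
where $\gamma$ is the smallest eigenvalue of an explicit Jacobi matrix. For the
worst state with queues of length $o(\log n)$, the constant is
$\max\{1,(2\gamma)^{-1}\}$ instead. The proof treats the model as a perturbed
linear system with countably many types, in a family of weighted $\ell_1$ norms.
\end{abstract}

\noindent
{\it Keywords:} Supermarket model, cut-off, mixing time, countably many types,
Markov population processes\\
{\it AMS subject classification:} 60J27, 60K25, 60K35\\
{\it Running head:} Cut-off for the supermarket model

\section{Introduction}

When work has to be shared among many servers, a little choice has a large
effect. The standard illustration is the supermarket model (Vvedenskaya,
Dobrushin \& Karpelevich 1996, Mitzenmacher 2001). There are $n$ single server
queues, with independent exponential service times of mean~$1$. Customers arrive
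in a Poisson stream of rate $\lambda n$. Each draws a list of $d$ queues,
uniformly and with replacement, and joins the first of the shortest queues on
the list. We keep $d\ge2$ and $0<\lambda<1$ fixed. The vector $X(t)\in\Zp^n$ of
queue lengths is an ergodic Markov process, whose equilibrium distribution we
call~$\Pi$. Under $\Pi$, the proportion of queues of length at least $k$ is
close to
\[
 a_k:=\lambda^{(d^k-1)/(d-1)},
\]
and the longest queue has length about
\[
 k_*:=\min\{k: na_k<1\}=\log_d\log n+O(1).
\]
Our subject is the way in which this equilibrium is approached. Write
\[
 \rho_x(t):=d_{TV}\bigl(\pr_x[X(t)\in\cdot\,],\Pi\bigr),\qquad
 t_x(\eps):=\inf\{t:\rho_x(t)\le\eps\}.
\]
A sequence of initial states $x=x^{(n)}$ exhibits {\it cut-off\/} if
$t_x(\eps)/t_x(1-\eps)\to1$ for every $0<\eps<1/2$.

Luczak \& McDiarmid (2006) proved that $t_x(\eps)=O(\log n)$ if $\|x\|_1=O(n)$
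and $\ninf x=O(\log n)$, and that this order is correct for the empty state.
Rapid mixing is the basis of their analysis of the equilibrium (see also Luczak
\& McDiarmid 2007), and of that of Brightwell, Fairthorne \& Luczak (2018) in
heavy traffic. The question of whether there is cut-off, when the initial state
is suitably restricted, was raised by Luczak (2008). As far as we know, it has
remained open, even for the empty state. Cut-off has been proved for the mean
field Ising model (Levin, Luczak \& Peres 2010), for mean field zero range
processes (Merle \& Salez 2019, Hermon \& Salez 2020), and, closest to our
setting, for density dependent processes with finitely many types (Barbour,
Brightwell \& Luczak 2022, 2025). There is also a general criterion for finite
chains of non-negative curvature (Salez 2024). These results do not cover the
supermarket model. The number of occupied levels grows with~$n$, the numbers of
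queues at these levels range in order from $n$ down to~$1$, and, as we shall
see, the sparsely occupied levels can determine the mixing time.

In this paper, we approach the problem by way of the method that Barbour \&
Luczak (2012) devised to prove laws of large numbers for population processes
with countably many types. Let $U_k:=\#\{i:X_i\ge k\}$, $u_k:=U_k/n$ and
$y:=u-a$. The drift of $u_k$, $k\ge1$, is
\begin{equation}\label{drift}
 \lambda(u_{k-1}^d-u_k^d)-(u_k-u_{k+1})=(Ay)_k+F_k(y),
\end{equation}
where $F$ is of second order, and
\begin{equation}\label{Adef}
 (Ay)_k:=\beta_{k-1}y_{k-1}-(1+\beta_k)y_k+y_{k+1},\qquad
 \beta_k:=\lambda da_k^{d-1}=d\lambda^{d^k}.
\end{equation}
Their idea is to work in an $\ell_1$ norm whose weights are a supersolution
for~$A^T$, so that the semigroup $R(t)=e^{tA}$ is under control. The process is
then written as
\begin{equation}\label{mild}
 y(t)=R(t)y(0)+\int_0^tR(t-s)F(y(s))\,ds+m(t)+\int_0^tR(t-s)Am(s)\,ds,
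\end{equation}
with $m$ the martingale part of~$u$. The important components of $m$ are bounded
one at a time, and the others are shown not to jump at all. We construct a
family of such weights, for which $R$ is a strict contraction and $F$ is
quadratically small, uniformly over the family. At one end of the family, the
weights grow geometrically. At the other, they measure each level in units of
its own standard deviation, which is the accuracy needed for total variation.
The same weights then serve to couple two copies of the process.

The main result, Theorem~\ref{main}, shows that no restriction on the initial
state is needed. For each $0<\eps<1/2$, there is a constant $C$ such that, for
all large~$n$,
\begin{equation}\label{res1}
 t_x(\eps)\le\bigl\{1+C(\log n)^{-1/4}\bigr\}\,t_x(1-\eps)
 \qquad\mbox{for every }x\in\Zp^n.
\end{equation}
Hence there is also cut-off for the worst case over any sequence of finite sets
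of initial states. We locate the cut-off in two natural cases. Let $\gamma$ be
the bottom of the spectrum of the symmetric tridiagonal matrix $J$ with
\begin{equation}\label{Jdef}
 J_{kk}=1+\beta_k,\qquad J_{k,k+1}=-\sqrt{\beta_k},\qquad k\ge1 .
\end{equation}
This is the spectral gap that appears in the central limit theorem of Graham
(2005). For the empty state, we show that
\begin{equation}\label{res2}
 t_0(\eps)=\frac{\log n}{2\gamma}+O(1),
\end{equation}
whereas, if $k_*<M_n=o(\log n)$,
\begin{equation}\label{res3}
 \max_{\ninf x\le M_n}t_x(\eps)
 =\Bigl(\max\Bigl\{1,\frac1{2\gamma}\Bigr\}+o(1)\Bigr)\log n .
\end{equation}
Each term in the maximum dominates for some values of~$\lambda$. For a
general~$x$, we do not give a formula for the cut-off time, and we do not claim
that the error in \eqref{res1} is best possible.

Section~\ref{apriori} contains concentration bounds that hold from any initial
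state. The weights are constructed in Section~\ref{semigroup}, and are used with
\eqref{mild} in Section~\ref{approx} to describe the equilibrium. Cut-off is
proved in Section~\ref{cutoff}, and \eqref{res2} and \eqref{res3} in
Section~\ref{examples}. Two devices in Section~\ref{cutoff} are adapted from
Levin, Luczak \& Peres (2010): the grouping of coordinates by their initial
values, and the use of independent moves to complete a coupling.

Throughout, $n$ is taken to be large. The letters $c$ and $C$ denote positive
constants, and $L$ denotes a quantity bounded by a constant power of $\log n$.
They may change from line to line, and may depend on $\lambda$, $d$ and the
fixed parameters $\eps$ and $\delta$, but never on the initial state. Note that
$C^{k_*}\le L$. We write `whp' for `with probability tending to~$1$', uniformly
in the initial states being considered, and $\G$ for the generator of the
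process under discussion.

\section{A priori bounds}\label{apriori}

We construct $X$ from a Poisson process $\omega$ of {\it events}. These are the
arrivals, marked with their lists, and service events, which occur at rate $1$
at each queue and remove a customer if there is one. Running several initial
states with the same $\omega$ gives the {\it natural coupling}, as in Luczak \&
McDiarmid (2006). Its basic property is immediate from the rules.

\begin{itemize}
\item[(P)] If an event takes $x$ to $\tilde x$, then it takes $x-e_j$ either to
$\tilde x$ or to some $\tilde x-e_i$. Here $i=j$, unless the event is an arrival
that has $j$ on its list and that joins queue $i$ in state~$x$.
\end{itemize}

\noindent
Hence the natural coupling preserves the coordinatewise order, and does not
increase $\ell_1$ distances. An event takes $x+(1,\dots,1)$ to a state no larger
than $\tilde x+(1,\dots,1)$, so $\ell_\infty$ distances do not increase either.

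We use Theorem~1.1 of Luczak \& McDiarmid (2006). It states that, for each
$K>0$, there is a $c>0$ such that, for any initial distribution and all $n$
and~$t$,
\begin{equation}\label{LM}
\begin{split}
 d_{TV}(\pr[X(t)\in\cdot\,],\Pi)\le{}& ne^{-ct}+2e^{-cn}\\
 &+\pr[\|X(0)\|_1>Kn]+\pr[\ninf{X(0)}>ct].
\end{split}
\end{equation}

\begin{lemma}\label{crude}
There is a constant $C_1$ such that $\E_x\|X(t)\|_1\le C_1n$ whenever
$t\ge C_1\ninf x$. For each $\eps>0$, we have $t_x(\eps)\le C(\ninf x+\log n)$.
\end{lemma}

\begin{proof}
Fix $1<z_0<1/\lambda$, and put $V:=\sum_iz_0^{X_i}$. A customer joins a queue no
longer than the first on the list, so that
\[
 \G V\le\lambda(z_0-1)V-(1-z_0^{-1})(V-n)\le-cV+n .
\]
Thus $\E_xV(t)\le Cn$ for $t\ge C\ninf x$, which gives the first claim. For the
second, apply \eqref{LM} from time $C_1\ninf x$, with $K=4C_1/\eps$ and with $t$
a large multiple of $\log n$, and bound the last two terms by Markov's
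inequality.
\end{proof}

We also need two standard inequalities for a square integrable function $f$ of a
marked Poisson process $\omega$ with finite intensity measure $\nu$, of total
mass~$|\nu|$. The first is the Poincar\'e inequality (Last \& Penrose 2017,
Chapter~18),
\begin{equation}\label{poincare}
 \var f\le\E\int\{f(\omega\cup\{e\})-f(\omega)\}^2\,\nu(de).
\end{equation}
For the second, suppose that adding a point never changes $f$ by more
than~$\alpha$. The Doob martingale of $f$ then has jumps of size at most
$\alpha$ and predictable variation at most $\alpha^2|\nu|$, and Bernstein's
inequality for martingales gives
\begin{equation}\label{bernstein}
 \pr[|f-\E f|\ge s]\le2\exp\{-s^2/(2\alpha^2|\nu|+\alpha s)\}.
\end{equation}

For $B\subset[n]:=\{1,\dots,n\}$, put $N_{B,k}:=\#\{i\in B:X_i\ge k\}$. The next
lemma shows that the variances of these counts are not much larger than their
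means, however small the means may be.

\begin{lemma}\label{variance}
For any initial state, any $B$, any $k\ge1$ and any $t\le\log^2n$,
\[
 \var N_{B,k}(t)\le(\log n)^6\,\E N_{B,k}(t)+1 .
\]
\end{lemma}

\begin{proof}
Take an independent copy of the process of service events, and call its points
{\it ghosts}. They have no effect on~$X$. The list of a ghost consists of its
own queue. If $e$ is an arrival, let $X^e$ be the process obtained by
deleting~$e$. If $e$ is a ghost, let $X^e$ be obtained by making $e$ a real
service event. By (P), at any time after $e$, we have either $X^e=X$ or
$X^e=X-e_i$ for some~$i$. In the latter case, we say that $e$ has a {\it
token\/} at~$i$. Let $\mu_i$ be the number of tokens at $i$ at time~$t$. From
\eqref{poincare}, using the Mecke formula for the arrivals, we obtain
\begin{equation}\label{tokens}
 \var N_{B,k}(t)\le\E\sum_{i\in B}\mu_i\,I[X_i(t)=k].
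\end{equation}

Tokens at the same queue form a cluster, whose members thereafter move or vanish
together. Real service events do not move tokens. At an arrival or a ghost, at
most one token is created, and it may be merged with some of the clusters at
queues on the list. There are no other mergers.

Put $T:=\log^2n$ and $j:=\lceil\log n\rceil$. The number $S$ of arrivals and
ghosts in $[0,t]$ is at most $3nT$, except with probability $e^{-cn}$. Condition
on their times, with $S\le3nT$, and on the real service events. The lists remain
independent and uniform. Mark a fixed set of $j$ of the $S$ events, and call a
cluster marked if it contains the token of one of them. Count $s$ mergers
whenever $s+1$ marked clusters are united, a new token being regarded as a
cluster. At an unmarked event, $s\ge1$ mergers have conditional probability at
most $\binom d{s+1}(j/n)^{s+1}$. At a marked event, they have conditional
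probability at most $\binom ds(j/n)^s$. So, with $\vartheta:=n/(jT)\ge1$, the
total number $\Gamma$ of mergers satisfies
\[
 \E\vartheta^{\Gamma}\le\Bigl(1+\frac{2^dj}{nT}\Bigr)^{3nT}2^{dj}\le C^j .
\]
If the $j$ marked tokens are together at time $t$, then $\Gamma=j-1$, and this
has probability at most $C^j\vartheta^{1-j}$. A cluster of at least
$K:=(\log n)^6$ tokens has at least $(K/j)^j$ subsets of size~$j$. Hence
\[
 \pr[\max_i\mu_i\ge K,\ S\le 3nT]
 \le\Bigl(\frac jK\Bigr)^j\Bigl(\frac{3enT}j\Bigr)^jC^j\vartheta^{1-j}
 \le n\Bigl(\frac{CjT^2}K\Bigr)^j\le n^{-4}.
\]
The right hand side of \eqref{tokens} is at most
$K\,\E N_{B,k}(t)+\E\{S\,I[\max_i\mu_i\ge K]\}$, and the last term is at
most~$1$, by the Cauchy--Schwarz inequality.
\end{proof}

For the length of a single queue, we cannot afford to lose powers of $\log n$,
and we argue differently.

\begin{lemma}\label{single}
Let $1\le t\le n^{1/4}$ and $h:=\lceil4\sqrt{(d+1)t}\,\rceil$. The following
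hold for any initial state and any~$i$.
\begin{enumerate}
\item $\var X_i(t)\le Ct$.
\item If $t\ge\log n$, then $\E\ninf{X(t)-\E X(t)}\le C\sqrt{t\log n}$.
\item For integers $r\ge\E X_i(t)+h$ and $j\ge0$,
\[
 \pr[X_i(t)\ge r+jh]\le2^{-j}\,\pr[X_i(t)\ge r]+n^{-2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Split the events in $[0,t]$ into two independent Poisson processes: $\omega_i$,
consisting of the service events at $i$ and the arrivals with $i$ on their list,
and the remainder~$\bar\omega_i$. Their intensities have mass at most $(d+1)t$
and $2nt$ respectively. Put $Y_i:=\E(X_i(t)\mid\bar\omega_i)$.

Adding a point to $\bar\omega_i$ creates a discrepancy of at most one customer,
at a queue other than~$i$. By (P), it can reach $i$ only at an arrival whose
list contains both $i$ and its current position. Given $\bar\omega_i$, such
arrivals occur at rate at most $d^2/n$. Thus $Y_i$ changes by at most $d^2t/n$,
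and \eqref{poincare} and \eqref{bernstein} give
\begin{equation}\label{Yi}
 \var Y_i\le C,\qquad \pr[|Y_i-\E Y_i|\ge s]\le2e^{-csn^{1/4}},\quad s\ge1 .
\end{equation}
Adding a point to $\omega_i$ changes $X_i(t)$ by at most~$1$. So, given
$\bar\omega_i$, both inequalities apply to $X_i(t)$, with $\alpha=1$ and
$|\nu|\le(d+1)t$. Parts 1 and 2 follow, the latter by a union bound over~$i$.

For part 3, write $P(r):=\pr[X_i(t)\ge r\mid\bar\omega_i]$, and suppose that
$Y_i\le\E Y_i+1$. By \eqref{Yi}, this fails with probability at most $n^{-2}$.
Chebyshev's inequality then gives $P(r)\le1/4$ for all $r\ge\E X_i(t)+h$. Let
$f:=\min\{1,(X_i(t)-r)_+/h\}$. Adding a point changes $f$ by at most
$h^{-1}I[X_i(t)\ge r]$, so that, by \eqref{poincare},
\[
 P(r+h)\le\E(f^2\mid\bar\omega_i)\le P(r)^2+(d+1)th^{-2}P(r)\le P(r)/2 .
\]
Now iterate, and take expectations.
\end{proof}

\section{Semigroup properties}\label{semigroup}

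For sequences $v$ and $w$, with $w_0=0$, define
\[
 (Q_vw)_k:=\lambda dv_k^{d-1}(w_{k+1}-w_k)-(w_k-w_{k-1}),\qquad k\ge1 .
\]
Thus $Q_v$ generates a birth and death process killed at~$0$, and $Q_a=A^T$. We
begin with the principal eigenfunction of~$Q_a$.

\begin{lemma}\label{phi}
We have $0<\gamma<1$. There is an increasing sequence $\varphi$, with
$\varphi_0=0$ and $\varphi_1=1$, such that $Q_a\varphi=-\gamma\varphi$ and
$\varphi_{k+1}\le C\varphi_k$ for $k\ge1$.
\end{lemma}

\begin{proof}
Since $\beta_k\to0$, the operator $J-I$ is compact on $\ell_2$. Also
\begin{equation}\label{form}
 f^TJf=f_1^2+\sum_{k\ge1}\bigl(f_{k+1}-\sqrt{\beta_k}f_k\bigr)^2 .
\end{equation}
Taking $f=e_k+e_{k+1}$ with $k$ large shows that $\gamma<1$. Hence $\gamma$ is
an eigenvalue, and it is positive by \eqref{form}. Replacing $f$ by $|f|$ does
not increase \eqref{form}, so there is a non-negative eigenvector~$f$, and the
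eigenvalue equation makes it strictly positive.

Put $\pi_k:=\beta_1\cdots\beta_{k-1}$ and $\varphi_k:=f_k/\sqrt{\pi_k}$, with
$f_1=1$. Then $Q_a\varphi=-\gamma\varphi$. Multiplying by $\pi_k$ and summing
gives $\pi_k(\varphi_k-\varphi_{k-1})=\gamma\sum_{j\ge k}\pi_j\varphi_j>0$.

Finally, the ratios $r_k:=f_{k+1}/f_k$ satisfy
\[
 \sqrt{\beta_{k+1}}\,r_{k+1}=1+\beta_{k+1}-\gamma-\sqrt{\beta_k}/r_k .
\]
Let $k$ be so large that $2\sqrt{\beta_k}\le1-\gamma$. If
$r_k\ge2\sqrt{\beta_k}/(1-\gamma)$, then it follows inductively that $r_j\ge1$
for all $j>k$, which is impossible for $f\in\ell_2$. So
$\varphi_{k+1}/\varphi_k=r_k/\sqrt{\beta_k}\le2/(1-\gamma)$ for all such~$k$.
\end{proof}

The weights that we use are the minimum of a doubly exponential sequence and a
geometric one. The constants in the next lemma do not depend on the
parameter~$r$, which determines where the one takes over from the other.

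\begin{lemma}\label{weights}
Fix $p\in\{1/2,3/5\}$ and $0<\delta<\gamma$, and put $z:=2/\delta$. There are
constants $k_0\ge1$ and $\eta>0$, and increasing sequences $\xi$ and $\zeta$
with $\xi_0=\zeta_0=0$, $\xi_1,\zeta_1\ge1$ and
\[
 ca_k^{-p}\le\xi_k\le Ca_k^{-p},\qquad\zeta_k=C_0z^k,\qquad k\ge1,
\]
such that, for every $r\ge1$, the weights $w=w^r:=\min\{\xi,r\zeta\}$ have the
following properties.
\begin{enumerate}
\item $w_k=\xi_k$ for $k\le k_0$. For all $k\ge1$, $w_ka_k\le C$ and
$w_{k+1}\le Cw_k^d$.
\item If $0\le v_k\le\min\{1,a_k+\eta/w_k\}$, then
$(Q_vw)_k\le-(\gamma-\delta)w_k$. If also $k>k_0$, then
$(Q_vw)_k\le-(1-\delta)w_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha_k:=a_k^{-p}$ for $k\ge1$, and $\alpha_0:=0$. Since
$\beta_k=da_{k+1}/a_k$, both $\beta_k\alpha_{k+1}/\alpha_k$ and
$\alpha_{k-1}/\alpha_k$ tend to zero. Hence $(Q_a\alpha)_k/\alpha_k\to-1$, and
$Q_a\alpha+\gamma\alpha$ has only finitely many positive components. For $c_0>0$
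small enough, $\xi:=\varphi+c_0\alpha$ therefore satisfies
$Q_a\xi\le-(\gamma-\delta/2)\xi$. Because $\varphi_k/\alpha_k\to0$, we can choose
$k_0$ so that
\[
 (Q_a\xi)_k\le-(1-\delta/2)\xi_k\quad\mbox{and}\quad dza_k\le\delta/4,
 \qquad k>k_0 .
\]
Then choose $C_0\ge1$ so that $\zeta_k\ge\xi_k$ for $k\le k_0$. Part 1 follows,
since $a_{k+1}=\lambda a_k^d$ implies that $\xi_{k+1}\le C\xi_k^d$.

For part 2, suppose first that $w_k=\xi_k$. Then $(Q_vw)_k\le(Q_v\xi)_k$,
because $w\le\xi$. For $\eta\le1$, using $a_k\le C/\xi_k$, we have
\[
 (Q_v\xi)_k-(Q_a\xi)_k\le d\{(a_k+\eta/\xi_k)^{d-1}-a_k^{d-1}\}\xi_{k+1}
 \le C\eta\,\xi_k ,
\]
and it is enough to have $C\eta\le\delta/2$. If instead $w_k=r\zeta_k<\xi_k$,
then $k>k_0$, and
\[
 (Q_vw)_k\le r(Q_v\zeta)_k\le\{dz(a_k+\eta)-1+z^{-1}\}w_k\le-(1-\delta)w_k,
\]
provided that $dz\eta\le\delta/4$.
\end{proof}

Write $\nw y:=\sum_{k\ge1}w_k|y_k|$.

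\begin{corollary}\label{Rbound}
Uniformly in $r\ge1$, with $w=w^r$,
\[
 \nw{Ay}\le C\nw y,\qquad\nw{R(t)y}\le e^{-(\gamma-\delta)t}\nw y,
\]
and $\nw{F(y)}\le C\nw y^2$ if $\nw y\le1$.
\end{corollary}

\begin{proof}
The off-diagonal elements of $A$ are non-negative, its diagonal is bounded, and
$A^Tw\le-(\gamma-\delta)w$. This gives the first two bounds. Next,
$F_k=q_{k-1}-q_k$, where $q_0=0$ and
$q_k:=\lambda\{(a_k+y_k)^d-a_k^d\}-\beta_ky_k$. Hence
\[
 \nw{F(y)}\le2\sum_kw_{k+1}|q_k|\le C\sum_kw_k^d(a_k+|y_k|)^{d-2}y_k^2
 \le C\sum_k(w_ky_k)^2 .\qedhere
\]
\end{proof}

\section{Approximation in equilibrium}\label{approx}

Suppose that $[n]$ is partitioned into {\it classes}, and let $\ell$ be a power
of $\log n$. We call a state {\it good\/} if no queue is longer than $k_*$, and
if
\begin{equation}\label{good}
 \bigl|N_{B,k}-|B|a_k\bigr|\le\ell\bigl(1+\sqrt{|B|a_k}\bigr),\qquad k\ge1,
\end{equation}
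both for every class $B$ and for $B=[n]$.

\begin{theorem}\label{equilibrium}
There is a positive power $\ell$ of $\log n$, its exponent depending only on
$\lambda$ and~$d$, such that whp the stationary process is good throughout
$[0,\log^2n]$. This holds uniformly over all partitions.
\end{theorem}

\begin{proof}
Use the weights $w=w^{\sqrt n}$, with $p=1/2$ and $\delta=\gamma/2$. Put
$T:=2\log^2n$ and $\theta:=\Lambda/\sqrt n$, where $\Lambda$ is a power of
$\log n$ such that $k_*^2T\zeta_{k_*}=o(\Lambda)$. We first start the process
with $U_k(0)=\lfloor na_k\rfloor$ for all~$k$, so that
$\nw{y(0)}\le C\zeta_{k_*}/\sqrt n=o(\theta)$. Let $\tau$ be the first time at
which $\nw y>\theta$ or $U_{k_*+1}>0$, or $T$ if that is earlier.

Before $\tau$, we have $u_k\le a_k+\theta/w_k$. As $w_{k_*}\ge c\sqrt n$, this
gives $u_{k_*}\le C\Lambda/n$. The jump rate of $U_{k_*+1}$ is thus at most
$nu_{k_*}^2\le L/n$, and so $U_{k_*+1}(\tau)=0$ whp. For the same reason,
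$w_{k_*+1}\E\sup_{t\le\tau}|m_{k_*+1}(t)|\le Ln^{-3/2}$. The components of $m$
with larger index vanish up to time~$\tau$.

For $k\le k_*$, the predictable variation of $m_k$ grows before $\tau$ at rate
at most
\[
 n^{-1}(\lambda u_{k-1}^d+u_k)\le Cn^{-1}(a_k+\theta/w_k),
\]
by part 1 of Lemma~\ref{weights}. Now $w_k^2a_k\le C$ and
$\theta w_k\le\Lambda\zeta_{k_*}$. Applying Doob's inequality to each component,
we find that
\[
 \E\sup_{t\le\tau}\nw{m(t)}\le Ck_*\sqrt{T\Lambda\zeta_{k_*}/n}+Ln^{-3/2}
 =o(\theta).
\]
By \eqref{drift}, $y-m$ has derivative $A(y-m)+F(y)+Am$. Since $A$ is bounded,
variation of constants gives \eqref{mild}. Corollary~\ref{Rbound} then shows
that
\[
 \nw{y(\tau)}\le\nw{y(0)}+C\theta^2+C\sup_{t\le\tau}\nw{m(t)},
\]
which is whp less than~$\theta$. So whp, throughout $[0,T]$,
\begin{equation}\label{ubound}
 U_{k_*+1}=0\quad\mbox{and}\quad
 |u_k-a_k|\le C\Lambda\bigl(n^{-1}+\sqrt{a_k/n}\bigr),\quad k\ge1 .
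\end{equation}
By Lemma~\ref{crude}, the law of the process on $[T/2,T]$ is within $o(1)$ in
total variation of that of the stationary process. Hence whp the stationary
process satisfies \eqref{ubound} throughout $[0,\log^2n]$.

The law of the stationary process is invariant under permutations of the queues.
So, given the path of~$U$, the value of $N_{B,k}$ at time $0$ or at any given
jump time is hypergeometric, with mean $|B|u_k$. It differs from this mean by
more than $(1+\sqrt{|B|u_k})\log^2n$ with probability at most $2e^{-c\log^2n}$,
because the Chernoff bounds for the binomial distribution apply (Hoeffding
1963). There are at most $n$ classes and $k_*$ levels, and whp at most $n^2$
jumps. A union bound and \eqref{ubound} now give \eqref{good}, with
$\ell=\Lambda\log^3n$.
\end{proof}

From now on, $\ell$ is as in the theorem. We record two properties of good
states. First, because $a_{k+1}\le\lambda a_k$,
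\begin{equation}\label{noise}
 N_{B,k}-N_{B,k+1}\ge\tfrac12(1-\lambda)|B|a_k\qquad\mbox{if }|B|a_k\ge\ell^3 .
\end{equation}
Secondly, for either value of $p$, any fixed $\delta$ and any $r\le\sqrt n$,
\begin{equation}\label{close}
 \|u-a\|_{w^r}\le n^{-1/3}.
\end{equation}
Indeed, for $k\le k_*$ we have $w_k\le L\sqrt n$ and
$w_k\sqrt{a_k}\le Cw_k^{1/6}$, so that these levels contribute at most
$Ln^{-5/12}$. The others contribute at most
$C\sum_{k>k_*}a_k^{2/5}\le Cn^{-2/5}$.

By the {\it classes of\/} $x$, we mean the non-empty sets $\{i:x_i=j\}$,
$j\ge0$. They give a lower bound that holds for all initial states.

\begin{lemma}\label{lower}
There is a $c>0$ such that $\inf_x\rho_x(c\log n)\to1$.
\end{lemma}

\begin{proof}
By Theorem~\ref{equilibrium}, it is enough to show that, for $t=c\log n$, whp
$X(t)$ is not good for the classes of~$x$. Take $c\le1/4$. If
$\ninf x\ge\log n$, then whp a given longest queue has had at most
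$\frac12\log n$ service events, and is still longer than~$k_*$.

Otherwise, some class $B$ has $|B|\ge n/(1+\log n)$. Put $v_k:=N_{B,k}/|B|$ and
$Y:=(u-a,v-a)$. Each queue of length $k$ receives customers at rate
\begin{equation}\label{bdef}
 b_k(u):=\lambda\sum_{j=0}^{d-1}u_k^ju_{k+1}^{d-1-j},
\end{equation}
so $v_k$ has drift $b_{k-1}(u)(v_{k-1}-v_k)-(v_k-v_{k+1})$. This vanishes at
$u=v=a$, as does \eqref{drift}, and hence the drift of $Y$ has supremum norm at
most $C\ninf Y$. The predictable variations of the components of $Y$ add up to
at most $Ct/|B|$. So whp the martingale part of $Y$ has supremum norm at most
$n^{-1/3}$ throughout $[0,t]$. If also $X(t)$ is good, then
$\ninf{Y(t)}\le n^{-1/3}$, and Gronwall's inequality, applied backwards in time,
gives $\ninf{Y(0)}\le3n^{-1/3}e^{Ct}$. For small $c$ this is impossible, since
$v_1(0)\in\{0,1\}$ and $a_1=\lambda$.
\end{proof}

\section{Cut-off}\label{cutoff}

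For any partition, the array $N=(N_{B,k})$ of class counts is a Markov process.
Its coordinate $(B,k)$, $k\ge1$, increases and decreases by one at rates
\[
 r^+_{B,k}(N):=b_{k-1}(u)(N_{B,k-1}-N_{B,k}),\qquad
 r^-_{B,k}(N):=N_{B,k}-N_{B,k+1}.
\]
If the classes are those of the initial state $x$, then both $\Pi$ and the law
of $X(t)$ are invariant under permutations within classes. Hence $\rho_x(t)$ is
equal to the total variation distance between the corresponding laws of~$N$.

We couple $N$ with a stationary copy $N'$, and write $\Delta:=N-N'$. In each
coordinate with $\Delta_{B,k}=0$, the two copies jump upwards together at the
smaller of their two upward rates, and likewise downwards. All other jumps are
made by one copy alone. We call this the {\it separating coupling}. The set
$\{\Delta=0\}$ is absorbing. Put
\[
 D_k:=\sum_B|\Delta_{B,k}|,\qquad v_k:=\max\{u_k,u_k'\},\qquad
 \bar\beta_k:=\lambda d\int_0^1\{su_k+(1-s)u_k'\}^{d-1}ds,
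\]
and note that $D_0=0$.

\begin{lemma}\label{kato}
For any increasing sequence $w$ with $w_0=0$, and for any class~$B$,
\begin{align}
 \G\sum_{k\ge1}w_kD_k&\le\sum_{k\ge1}(Q_vw)_kD_k;\label{kato1}\\
 \G\sum_{k\ge1}w_k|\Delta_{B,k}|&\le\sum_{k\ge1}(Q_vw)_k|\Delta_{B,k}|
 +\frac Cn\sum_{k\ge0}w_{k+1}v_k^{d-2}(D_k+D_{k+1})N'_{B,k}.\label{kato2}
\end{align}
\end{lemma}

\begin{proof}
Write $g^\pm:=r^\pm_{B,k}(N)-r^\pm_{B,k}(N')$. Then $\G|\Delta_{B,k}|$ is equal
to $\operatorname{sgn}(\Delta_{B,k})(g^+-g^-)$ if $\Delta_{B,k}\ne0$, and to
$|g^+|+|g^-|$ otherwise. In both cases, $g^-$ contributes at most
$|\Delta_{B,k+1}|-|\Delta_{B,k}|$.

Express $g^+$ as a linear combination of the coordinates of $\Delta$, by
integrating the gradient of $r^+_{B,k}$ along the segment from $N'$ to~$N$. All
the coefficients are non-negative, except perhaps that of $\Delta_{B,k}$ itself.
So $g^+$ contributes at most the same combination of the absolute values. Since
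$\sum_Br^+_{B,k}=n\lambda(u_{k-1}^d-u_k^d)$, summing over $B$ gives
\[
 \G D_k\le\bar\beta_{k-1}D_{k-1}-(1+\bar\beta_k)D_k+D_{k+1}.
\]
As $\bar\beta_k\le\lambda dv_k^{d-1}$ and $w$ is increasing, \eqref{kato1}
follows.

For \eqref{kato2}, write instead
\[
 g^+=b_{k-1}(u)(\Delta_{B,k-1}-\Delta_{B,k})
 +\{b_{k-1}(u)-b_{k-1}(u')\}(N'_{B,k-1}-N'_{B,k}).
\]
From \eqref{bdef}, $b_k(u)\le\min\{b_{k-1}(u),\lambda dv_k^{d-1}\}$, so that
\[
 b_k(u)w_{k+1}-b_{k-1}(u)w_k\le\lambda dv_k^{d-1}(w_{k+1}-w_k).
\]
Also $|b_k(u)-b_k(u')|\le Cv_k^{d-2}(D_k+D_{k+1})/n$, which completes the proof.
\end{proof}

We apply this with weights that may change over time. Put
$\kappa:=\min\{\gamma,1/2\}$, and fix $0<\delta<\kappa/3$ and a value of~$p$.
Given $1\le r_0\le\sqrt n$, let
\[
 r(t):=\min\{r_0e^{t/2},\sqrt n\},\qquad r_B(t):=\min\{r(t),\sqrt{|B|}\},
\]
and define
\[
 H(t):=\frac1n\sum_{k\ge1}w_k^{r(t)}D_k(t),\qquad
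 H_B(t):=\sum_{k\ge1}w_k^{r_B(t)}|\Delta_{B,k}(t)| .
\]
Let $\sigma$ be the first time at which $N'$ is not good or $H\ge\eta/2$. The
generator $\G$ is now understood to include the derivative in~$t$.

\begin{lemma}\label{contract}
There is a power $\ell_1$ of $\log n$ such that, before time $\sigma$,
\[
 \G H\le-(\kappa-\delta)H,\qquad\G H_B\le-(\kappa-\delta)H_B+\ell_1|B|H .
\]
\end{lemma}

\begin{proof}
Write $w:=w^{r(t)}$ and $\tilde w:=w^{r_B(t)}\le w$. By \eqref{close}, we have
$w_k(v_k-a_k)\le n^{-1/3}+H\le\eta$. So part 2 of Lemma~\ref{weights} applies to
both $w$ and~$\tilde w$. These weights are constant in time for $k\le k_0$, and
have logarithmic derivative at most $1/2$ for $k>k_0$. With Lemma~\ref{kato},
this proves everything except the bound on the last term in \eqref{kato2}.

In that term, the summand with $k=0$ contributes at most $C|B|H$. For $k\ge1$,
\[
 \tilde w_{k+1}v_k^{d-2}N'_{B,k}
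 \le C(\tilde w_kN'_{B,k})(w_kv_k)^{d-2}w_k\le L|B|w_k .
\]
Here we have used $w_kv_k\le C$ and the goodness of~$N'$: the count $N'_{B,k}$
vanishes for $k>k_*$, while for $k\le k_*$ it is at most $2|B|a_k+L$, and
$\tilde w_k\le L\sqrt{|B|}$. Finally, $\sum_{k\ge1}w_k(D_k+D_{k+1})\le2nH$.
\end{proof}

The next lemma turns a small distance into exact agreement.

\begin{lemma}\label{finish}
Let $\Phi=\sum_{B,k}W_{B,k}|\Delta_{B,k}|$, with positive weights that do not
depend on time, and let $0<h\le1$. Suppose that, before time $\sigma$, we have
$\G\Phi\le0$, and $W_{B,k}^2\,r^-_{B,k}(N')\ge c$ whenever $W_{B,k}\le h$. Then,
given the initial states,
\[
 \pr[\Delta(1)\ne0,\ \sigma>1]\le C\Phi(0)/h .
\]
\end{lemma}

\begin{proof}
Let $g(s):=1-e^{-s/h}$, and let $\tau$ be the minimum of $1$, $\sigma$ and the
first time at which $\Phi\notin(0,h]$. Before $\tau$, some coordinate has
$\Delta_{B,k}\ne0$, and hence $W_{B,k}\le h$. At rate $r^-_{B,k}(N')$, the
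process $N'$ alone jumps downwards in this coordinate. This changes $\Phi$ by
$\pm W_{B,k}$, within the interval $[0,2h]$, on which $g''\le-e^{-2}$. Since $g$
is increasing and concave, it follows that $\G g(\Phi)\le-c'$ before $\tau$,
with $c':=ce^{-2}/2$. Thus
\[
 c'\,\E\tau+\E g(\Phi(\tau))\le g(\Phi(0))\le\Phi(0)/h .
\]
On the event in question, either $\tau=1$ or $g(\Phi(\tau))\ge1-e^{-1}$.
\end{proof}

Now take $p=1/2$, suppose that there are at most $\log^2n$ classes, and set
\begin{equation}\label{Phidef}
 \Phi:=\delta^{-1}\ell_1(\log n)\sqrt n\,H+\sum_B|B|^{-1/2}H_B .
\end{equation}
Once $r(t)=\sqrt n$, the coefficient $W_{B,k}$ of $|\Delta_{B,k}|$ in $\Phi$ is
constant in time, and
\begin{equation}\label{Wbounds}
 \min\{\xi_k|B|^{-1/2},\zeta_k\}\le W_{B,k}\le L\min\{\xi_k|B|^{-1/2},\zeta_k\}.
\end{equation}

\begin{lemma}\label{couple}
In this setting, suppose that $H(0)\to0$ in probability and that $\Phi(0)\le f_n$
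whp. If $T=T_n\le\log^2n-1$ satisfies $r(T)=\sqrt n$ and
$\ell^2f_ne^{-(\kappa-2\delta)T}\to0$, then $\Delta(T+1)=0$ whp.
\end{lemma}

\begin{proof}
By Lemma~\ref{contract}, $H$ stopped at $\sigma$ is a non-negative
supermartingale. The maximal inequality and Theorem~\ref{equilibrium} thus show
that $\sigma>T+1$ whp. Since $\sum_B\sqrt{|B|}\le\sqrt n\log n$, the same lemma
gives $\G\Phi\le-(\kappa-2\delta)\Phi$ before~$\sigma$. Hence
\[
 \E\bigl\{\Phi(T)\,I[\sigma>T,\ \Phi(0)\le f_n]\bigr\}
 \le f_ne^{-(\kappa-2\delta)T}.
\]
If $W_{B,k}\le\ell^{-2}$, then \eqref{Wbounds} gives
$W_{B,k}\ge c(|B|a_k)^{-1/2}$, so that $|B|a_k\ge\ell^3$. By \eqref{noise}, we
can therefore apply Lemma~\ref{finish} from time $T$, with $h=\ell^{-2}$.
\end{proof}

We are now ready for the main theorem. As soon as $X(t)$ has an appreciable
chance of being good, the bounds of Section~\ref{apriori} force it to be nearly
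good whp, and it can then be coupled quickly.

\begin{theorem}\label{main}
Fix $d\ge2$, $0<\lambda<1$ and $0<\eps<1/2$. There are constants $c,C>0$ such
that, for all large $n$ and every $x\in\Zp^n$,
\[
 c\log n\le t_x(1-\eps)\le t_x(\eps)
 \le\bigl\{1+C(\log n)^{-1/4}\bigr\}\,t_x(1-\eps).
\]
If $\ninf x=O(\log n)$, then
$t_x(\eps)-t_x(1-\eps)=O(\sqrt{\log n}\,\log\log n)$.
\end{theorem}

\begin{proof}
Put $t:=t_x(1-\eps)$. By Lemma~\ref{lower}, $t\ge c\log n$. Using the classes
of~$x$, Theorem~\ref{equilibrium} and the definition of $t$ give
\begin{equation}\label{chance}
 \pr_x[X(t)\mbox{ is good}]\ge\eps/2 .
\end{equation}

Suppose first that $t\le(\log n)^{3/2}$. By \eqref{chance} and part 1 of
Lemma~\ref{single},
\begin{equation}\label{means}
 \E X_i(t)\le k_*+C\sqrt t\qquad\mbox{for all }i .
\end{equation}
As $\E X_i(t)\ge x_i-t$, there are at most $\log^2n$ classes. Next,
\eqref{chance}, Lemma~\ref{variance} and Chebyshev's inequality show that
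\[
 \bigl|\E N_{B,k}(t)-|B|a_k\bigr|
 \le\ell\bigl(1+\sqrt{|B|a_k}\bigr)+L\sqrt{1+\E N_{B,k}(t)} .
\]
It follows that both the left hand side and the standard deviation of
$N_{B,k}(t)$ are at most $L(1+\sqrt{|B|a_k})$. In particular,
$\E U_{k_*+1}(t)\le L$. There are at most $L$ pairs $(B,k)$ with $k\le k_*+1$.
So, by Chebyshev's inequality again, and with a larger~$L$, whp
\begin{equation}\label{nearly}
 \bigl|N_{B,k}(t)-|B|a_k\bigr|\le L\bigl(1+\sqrt{|B|a_k}\bigr)
 \qquad\mbox{for all }B\mbox{ and all }k\le k_*+1 .
\end{equation}
In view of \eqref{means}, part 3 of Lemma~\ref{single} applies to every $i$,
with a common value of $r$ satisfying $k_*<r\le k_*+C\sqrt t$. Summing over $i$
gives
\[
 \pr[\ninf{X(t)}\ge r+jh]\le2^{-j}\,\E U_{k_*+1}(t)+n^{-1}.
\]
Taking $j$ to be a large multiple of $\log\log n$, we find that whp
\begin{equation}\label{maxq}
 \ninf{X(t)}\le C\sqrt t\,\log\log n .
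\end{equation}

Start the separating coupling at time $t$, with $N'$ initially independent
of~$N$, and with $r_0=\sqrt n$ and $\delta=\kappa/4$. By \eqref{Wbounds},
\eqref{nearly} and the goodness of $N'$, the levels $k\le k_*$ whp contribute at
most $L$ to the initial value of~$\Phi$. The higher levels whp contribute at
most $L\,U_{k_*+1}(t)z^{\ninf{X(t)}}$. So, by \eqref{nearly} and \eqref{maxq},
the initial value of $\Phi$ is whp at most
\[
 f_n:=\exp\{C\sqrt t\,\log\log n\}=n^{o(1)}.
\]
Since $H\le\Phi/\sqrt n$, Lemma~\ref{couple} applies, with $T$ a large multiple
of $\sqrt t\log\log n$. Hence
\begin{equation}\label{window}
 t_x(\eps)\le t+C\sqrt t\,\log\log n .
\end{equation}
Because $t\ge c\log n$, this is stronger than the bound required. If
$\ninf x=O(\log n)$, then $t=O(\log n)$ by Lemma~\ref{crude}, so that
\eqref{window} also proves the last assertion of the theorem.

Now suppose that $t>(\log n)^{3/2}$. Divide $[0,t]$ into
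$\lceil tn^{-1/4}\rceil$ intervals of equal length~$s$, so that
$(\log n)^{3/2}\le s\le n^{1/4}$. Let $\tilde X$ be an independent copy of $X$,
also started at~$x$. By the natural coupling, the map $x'\mapsto\E_{x'}X(s)$
does not increase $\ell_\infty$ distances. So, by part 2 of Lemma~\ref{single},
$\E\ninf{X-\tilde X}$ increases by at most $C\sqrt{s\log n}$ over each interval,
and
\[
 \E\ninf{X(t)-\tilde X(t)}\le Ct\sqrt{s^{-1}\log n}\le Ct(\log n)^{-1/4}.
\]
By \eqref{chance}, $\ninf{\tilde X(t)}\le k_*$ with probability at least
$\eps/2$, independently of~$X$. Therefore
\[
 \E\ninf{X(t)}\le k_*+(2/\eps)\,\E\ninf{X(t)-\tilde X(t)}
 \le Ct(\log n)^{-1/4}.
\]
By Markov's inequality, $\ninf{X(t)}\le Ct(\log n)^{-1/4}$ with probability at
least $1-\eps/2$. From any such state, Lemma~\ref{crude} brings the process
within $\eps/2$ of $\Pi$ in a further time
$C\{t(\log n)^{-1/4}+\log n\}\le Ct(\log n)^{-1/4}$.
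\end{proof}

\section{Examples}\label{examples}

Theorem~\ref{main} does not say when the cut-off occurs. Two mechanisms compete.
The bulk of the queues relaxes at rate $\gamma$, and has to come within
$n^{-1/2}$ of equilibrium. A surplus of unusually long queues decays at rate at
most~$1$, and has to disappear almost entirely. The first example involves only
the former mechanism, and the second involves both.

\subsection{The empty system}

\begin{theorem}\label{empty}
Let $t_n:=(2\gamma)^{-1}\log n$. There is a constant $C$ such that, for all
$s>0$,
\[
 \limsup_{n\to\infty}\rho_0(t_n+s)\le Ce^{-\gamma s},\qquad
 \liminf_{n\to\infty}\rho_0(t_n-s)\ge1-Ce^{-2\gamma s}.
\]
\end{theorem}

\begin{proof}
There is just one class. Run $X$ and a stationary process $X'$ in the natural
coupling, so that $X\le X'$. Then $D_k=U_k'-U_k$ and $v=u'$, and, by
\eqref{drift},
\[
 \G D_k=\bar\beta_{k-1}D_{k-1}-(1+\bar\beta_k)D_k+D_{k+1}.
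\]
Let $\sigma'$ be the first time at which $X'$ is not good; whp
$\sigma'>\log^2n$. Put $Z:=n^{-1}\sum_k\varphi_kD_k$. If $X'(0)$ is good, then
$c\le Z(0)\le C$. Before $\sigma'$, \eqref{close} gives
$-C(n^{-1/3}+Z)\le\bar\beta_k-\beta_k\le Cn^{-1/3}$. Hence, by Lemma~\ref{phi},
\begin{equation}\label{Zdrift}
 -(\gamma+Cn^{-1/3}+CZ)Z\le\G Z\le-(\gamma-Cn^{-1/3})Z .
\end{equation}
In particular, $\E\{Z(t)I[\sigma'>t]\}\le Ce^{-\gamma t}$ for $t\le\log^2n$.

For the upper bound, define $H$ using $p=3/5$, $r_0=\sqrt n$ and
$\delta<\min\{\kappa/3,1-\gamma\}$. By \eqref{close} and Lemma~\ref{weights}, we
have $H(0)\le C$ if $X'(0)$ is good, and $\G H\le-(1-\delta)H+CZ$
before~$\sigma'$. Since $1-\delta>\gamma$, it follows that
\[
 \E\{H(t)I[\sigma'>t]\}\le Ce^{-\gamma t},\qquad t\le\log^2n .
\]
At time $t_n+s-1$, change to the separating coupling. As in the proof of
Lemma~\ref{couple}, whp $\sigma$ does not occur in the next unit of time. Apply
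Lemma~\ref{finish} to $\sqrt nH$, whose weights are
$W_k=\min\{\xi_k/\sqrt n,\zeta_k\}$, with $h=1/2$. If $W_k\le1/2$, then
$W_k\ge c(na_k)^{-1/2}$ and $na_k\ge cn^{1/6}$. So the hypotheses follow from
Lemma~\ref{contract} and \eqref{noise}, and we obtain
\[
 \rho_0(t_n+s)\le C\sqrt n\,e^{-\gamma(t_n+s-1)}+o(1)\le Ce^{-\gamma s}+o(1).
\]

For the lower bound, keep the natural coupling. Let $\tau$ be the minimum of
$t_n$, $\sigma'$ and the first time at which $Z<n^{-3/4}$. An event can change
$Z$ only if it involves a queue with $X_i\ne X_i'$. So, before $\tau$, $Z$ jumps
at rate at most $CnZ$, by amounts at most $L/n$. Both the rate of predictable
variation of $\log Z$ and $|\G\log Z-Z^{-1}\G Z|$ are thus at most $Ln^{-1/4}$.
By \eqref{Zdrift} and Doob's inequality, whp
\[
 -1-C\int_0^tZ(t')\,dt'\le\log\{Z(t)/Z(0)\}+\gamma t\le1
 \qquad\mbox{for all }t\le\tau .
\]
The second inequality bounds the integral in the first by a constant. Thus
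$Z(t)\ge c_1e^{-\gamma t}\ge c_1n^{-1/2}$ for $t\le\tau$, with $c_1>0$ a
constant. Hence whp $\tau=t_n$, and
\begin{equation}\label{Zlow}
 Z(t_n-s)\ge c_1e^{\gamma s}n^{-1/2}.
\end{equation}

Now let $Y:=\sum_k\varphi_k(u_k-a_k)$, and define $Y'$ similarly, so that
$Y=Y'-Z$. Since $A^T\varphi=-\gamma\varphi$, we have
\[
 Y'(t)=e^{-\gamma t}Y'(0)+\int_0^te^{-\gamma(t-t')}
 \bigl\{\varphi^TF(u'(t')-a)\,dt'+dM(t')\bigr\},
\]
where $M$ is the martingale part of~$Y'$. In a good state, $|Y'|\le Ln^{-1/2}$
and $|\varphi^TF(u'-a)|\le C\sum_k\varphi_k(u'_k-a_k)^2\le L/n$, and the
predictable variation of $M$ grows at rate at most
$2n^{-1}\sum_k\varphi_k^2u'_{k-1}\le C/n$. Taking $t=\log n$, and stopping $M$
at $\sigma'$, we deduce that
\[
 \Pi[|Y|\ge Kn^{-1/2}]\le CK^{-2}+o(1)\qquad\mbox{for each fixed }K>0 .
\]
Take $K=c_1e^{\gamma s}/2$. The event $\{Y\le-Kn^{-1/2}\}$ has probability at
most $Ce^{-2\gamma s}+o(1)$ under~$\Pi$. By \eqref{Zlow}, it has probability at
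least $1-Ce^{-2\gamma s}-o(1)$ for $X(t_n-s)$.
\end{proof}

\subsection{Queues of sub-logarithmic length}

Here we consider all the states with $\ninf x\le M_n$, where $M_n$ is an integer
exceeding~$k_*$. By Theorem~\ref{equilibrium}, these states carry almost all of
the mass of~$\Pi$. It is in this example that the weights need to change over
time.

\begin{theorem}\label{ball}
If $k_*<M_n=o(\log n)$, then, for every $0<\eps<1$,
\[
 \lim_{n\to\infty}\frac1{\log n}\max_{\ninf x\le M_n}t_x(\eps)
 =\frac1{2\kappa}=\max\Bigl\{1,\frac1{2\gamma}\Bigr\}.
\]
\end{theorem}

\begin{proof}
Theorem~\ref{empty} gives the lower bound $1/(2\gamma)$. If all queues start
with length $M_n$, and $0<\alpha<1$, then whp some queue has had no service event
by time $\alpha\log n$, and the state is not good. This gives the lower
bound~$1$.

For the upper bound, let $\ninf x\le M_n$. Use the classes of $x$, of which there
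are at most $M_n+1$, and run the separating coupling from time~$0$. Fix $p=1/2$
and $0<\delta<\kappa/3$, and let $z$ be as in Lemma~\ref{weights}. Each queue
receives customers at rate at most $d$, so that
\begin{equation}\label{zmoment}
 \E z^{X_i(t)}\le z^{M_n}e^{dzt}.
\end{equation}
Put $t_1:=\lceil C_1M_n\rceil$. Lemma~\ref{crude} and \eqref{bernstein} show
that whp $\|X(t)\|_1\le(C_1+1)n$ at all integer times in $[t_1,\log n]$. Whp
there are also at most $n$ arrivals in each of the unit intervals that follow
them. Together with Theorem~\ref{equilibrium}, this gives a constant $C_2$ such
that, whp,
\begin{equation}\label{vbound}
 v_k\le\min\{1,C_2/k\}\qquad\mbox{for all }k\ge1,\mbox{ throughout }[t_1,\log n].
\end{equation}

Choose an integer $k_1\ge2dzC_2$, and define $\chi$ by $\chi_0:=0$ and
\[
 \chi_k-\chi_{k-1}:=\begin{cases}(2d)^{k_1-k},&1\le k\le k_1;\\
 z^{k-k_1},&k>k_1.\end{cases}
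\]
Then $cz^k\le\chi_k\le Cz^k$ for $k\ge1$. For $v$ as in \eqref{vbound},
\[
 (Q_v\chi)_k\le-\tfrac12(\chi_k-\chi_{k-1})\le-c\chi_k .
\]
So, by \eqref{kato1}, $e^{ct}\sum_k\chi_kD_k(t)$ is a supermartingale from time
$t_1$ until the inequality in \eqref{vbound} fails. By \eqref{zmoment} and the
goodness of $N'$, whp $\sum_k\chi_kD_k(t_1)\le ne^{CM_n}$. Hence, if $t_2$ is a
large enough multiple of $M_n$, then
\[
 n^{-1}\sum_kz^kD_k(t_2)\to0\qquad\mbox{in probability}.
\]

Now move the origin of time to $t_2=o(\log n)$, and take $r_0=1$. As
$w^1\le\zeta$, we have just shown that $H(0)\to0$ in probability. By
\eqref{zmoment} and the goodness of $N'$, whp
\[
 \sum_B|B|^{-1/2}H_B(0)\le n^{o(1)}\sum_B\sqrt{|B|}=n^{1/2+o(1)},
\]
and so $\Phi(0)\le n^{1/2+o(1)}$ whp. Take $T:=\log n/\{2(\kappa-3\delta)\}$.
Then $T\ge\log n$, so that $r(T)=\sqrt n$, and all the conditions of
Lemma~\ref{couple} are satisfied. Thus $\rho_x(t_2+T+1)\to0$, uniformly in~$x$.
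Since $\delta$ is arbitrary, the theorem follows.
\end{proof}

\noindent{\bf Remark.} As $\lambda\to0$, the operator $J$ tends in norm to the
identity, so that $\gamma\to1$. On the other hand, taking $f_k=\sqrt{\pi_k}$ in
\eqref{form} gives $\gamma\le\lambda/\sum_{k\ge1}d^{k-1}a_k$, which tends to
zero as $\lambda\to1$. So, at high load, the empty state is to first order as
slow to mix as any of the states in Theorem~\ref{ball}. At low load it is
strictly faster than the worst of them, whose mixing time $(1+o(1))\log n$ does
not depend on the spectral gap.

\end{document}
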